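\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Past}{\operatorname{Past}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Network composition and a four-source threshold in retrocausal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A retrocausal model can assign a fixed nonnegative kernel to each device and weight a history by their product. We determine which statistics such models can produce on arbitrary finite causal networks. For a countable catalogue of devices, a model exists if and only if every possible record remains possible when the network is inflated by repeating its devices. A model that also preserves earlier records under all adaptive policies exists if and only if the inflated probabilities decay at most exponentially. Quantum theory fails both conditions. One type of Bell source and one type of binary joint detector, connected in rings with two and four sources, exclude every such model on any standard Borel hidden space, with arbitrary back-action and unbounded weights. Four sources are necessary: every countable family of finite-dimensional instruments has an exact record-preserving model on all networks with at most three. With any positive depolarizing noise on the wires, one countable-state model reproduces all finite-dimensional quantum networks exactly and preserves their records. For the two rings at visibility $\nu$, the least number of hidden states in a record-preserving model is $\Theta(1/(1-\nu))$. The constructions are existence proofs and are not proposed as detector mechanisms.
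\end{abstract}
\maketitle

\section{Introduction}
A device that is described correctly in one experiment must carry its description into every other experiment that contains it. This requirement is restrictive when several copies of the device are used together, because a hidden history of a small apparatus can then be repeated inside a larger one.

The requirement matters for retrocausal models that multiply local weights and normalize once, such as the Schulman-type spin model~\cite{Almada,WA}. Later devices can change the distribution of earlier hidden variables, so Bell's theorem does not apply. They must still leave the distribution of earlier observable records unchanged.

Weerasinghe~\cite{W1} characterized this preservation property for a given family of finite matrices under adaptive control, and showed that a passive extension of the wrapped-Cauchy spin source violates it. That paper leaves open active completions, joint measurements on independent sources, and unrestricted network composition. It also observes that quantum probabilities can be imposed by rescaling complete branches, although the rescaling need not factor into fixed instruments. Two related papers obtain further obstructions for the same source. One treats active detectors whose only input is the arrival angle~\cite{W2}. The other sharpens the passive-readout theorem and studies one specified entanglement-swapping kernel~\cite{W3}. Brogioli's no-go theorem for postselection-based theories does not fix the hidden variable, but it rests on complexity conjectures~\cite{Brogioli}. For the related detection loophole, two-source swapping has been studied through an explicit model~\cite{Gisin} and through a no-go argument for deterministic models that produce counts at every analyzer angle~\cite{GHZZ}.

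We let both the hidden space and the kernels vary, and ask whether any model produces given statistics. Two questions arise: whether the statistics can be reproduced, and whether this can be done while preserving records. We answer each by a necessary and sufficient condition on the observable probabilities. For quantum theory the answer gives an unconditional obstruction, the least number of sources at which it occurs, and a fixed-kernel model at every positive noise level.

Several ingredients are familiar. Our inflations are the non-fanout inflations of Wolfe, Spekkens, and Fritz~\cite{WSF}. The completeness theorem of Navascu\'es and Wolfe~\cite{NW} concerns normalized models of one network and hypothetical inflations with fanout. Here the weights are unnormalized and each inflation is itself an experiment. Lifting a history to a covering graph is Angluin's argument for anonymous networks~\cite{Angluin}, where random identifiers are a standard remedy. For a ring, lifting gives the implication $\Tr M^k>0\Rightarrow\Tr M^{km}>0$ in the Boyle--Handelman description of spectra of nonnegative matrices~\cite{BH}. Partition functions with finitely many states and signed weights were characterized by Szegedy~\cite{Szegedy}. Hidden variables that encode or guess the settings appear in Refs.~\cite{Brans,MP}, and a forbidden joint outcome on independent copies is central to Ref.~\cite{PBR}. The contribution here is the exact criterion for nonnegative kernels on arbitrary networks, together with its quantum consequences.

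Section~\ref{sec:criterion} proves the criterion. Section~\ref{sec:quantum} establishes the four-source threshold, Section~\ref{sec:noise} treats noise, and Section~\ref{sec:discussion} discusses the assumptions. All results are analytical.

\section{Composition on networks}\label{sec:criterion}
\subsection{Network weights and adaptive normalization}
A setting $u$ specifies finitely many ordered input and output ports and a finite outcome set. A \emph{device} carries a label $\sigma=(u,o)$, consisting of a setting and a recorded outcome. A \emph{network} $G$ is a finite set of devices joined by wires from output ports to input ports, with no directed cycle. Each input meets exactly one wire and each output at most one. An output without a wire is \emph{open}, and a device without inputs is a \emph{source}. Forgetting the outcomes gives the \emph{apparatus} of $G$. Isomorphic networks are identified.

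Write $|G|$ for the number of devices. Let $\Past(v)$ and $\Fut(v)$ be the sets of ancestors and descendants of $v$, each including $v$. A set of devices that contains the past of each member is \emph{past-closed}, and is itself a network.

A \emph{model} consists of a standard Borel space $\Lambda$ and, for each label, a nonnegative kernel $K_\sigma$ from $\Lambda^{\rm inputs}$ to $\Lambda^{\rm outputs}$. We require only that $K_\sigma$ be a countable sum of kernels having finite mass at each input. The model is \emph{countable} if $\Lambda$ is countable. The raw weight of a network is
\begin{equation}
 Z(G)=\int\prod_{v\in G}K_{\sigma(v)}
 \bigl(\lambda_{{\rm in}(v)},d\lambda_{{\rm out}(v)}\bigr),
 \label{eq:Z}
\end{equation}
with one hidden variable per output port. Open outputs are integrated against the constant $1$, which is the stopping effect of Ref.~\cite{W1}. The weight is multiplicative over connected components.

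Chains with finite $\Lambda$ give the matrix instruments of Ref.~\cite{W1}. The spin example of that paper is also a model in this sense: its source is uniform on antipodal pairs, its probes leave the angle fixed, and its detectors have wrapped-Cauchy weights.

A class $\cN$ of networks is \emph{closed} if it is preserved by changing outcomes and by deleting a device whose outputs are all open. Write $G+(u,o)$ for the result of attaching a new device to specified open outputs of $G$. A \emph{behaviour} is a function $P:\cN\to[0,1]$ that is multiplicative over components and satisfies
\begin{equation}
 P(\emptyset)=1,\qquad \sum_oP\bigl(G+(u,o)\bigr)=P(G)
 \label{eq:causal}
\end{equation}
for every attachment within $\cN$. A model \emph{reproduces} $P$ if
\begin{equation}
 P(G)=\frac{Z(G)}{\sum_{G'}Z(G')}\qquad(G\in\cN),
 \label{eq:global}
\end{equation}
where the sum runs over all outcome assignments to the apparatus of $G$ and is finite and nonzero.

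A \emph{policy} is a finite decision tree that starts from the empty network and remains in $\cN$. At each node it stops or attaches a device, according to the outcomes obtained so far. Its \emph{mass} is the sum of $Z$ over its leaves. A model is \emph{protected} if every policy has mass one. By Proposition~2.1 of Ref.~\cite{W1}, this is the condition for preserving a separate, nontrivial earlier archive when the controller may stop on any branch.

\begin{proposition}\label{prop:protected}
A model reproduces $P$ and is protected if and only if $Z=P$ on $\cN$. In that case no later choice changes the probability of a record already obtained.
\end{proposition}
\begin{proof}
A fixed apparatus is a policy, so protection makes the denominator in Eq.~\eqref{eq:global} equal to one. Conversely, suppose $Z=P$. Applying Eq.~\eqref{eq:causal} backwards from the leaves shows that the leaves below any node $G$ have total weight $P(G)$, whatever subtree is used. At the root this weight is one.
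\end{proof}

\subsection{Unfoldings and inflations}
An \emph{unfolding} $\varphi:H\to G$ is a label-preserving map of devices that respects wires. That is, if output $p$ of $v$ feeds input $q$ of $v'$, then output $p$ of $\varphi(v)$ feeds input $q$ of $\varphi(v')$. It is an \emph{inflation} if it is injective on $\Past(v)$ for every $v\in H$. We then also call $H$ an unfolding or inflation of $G$. Let $b(\varphi)$ count the open outputs of $H$ whose images are wired in $G$.

\begin{lemma}\label{lem:unfold}
Let $\varphi:H\to G$ be an unfolding between nonempty connected networks.
\begin{enumerate}
\item[(a)] We have $\varphi(\Past(v))=\Past(\varphi(v))$. If $\varphi$ is injective on a past-closed set, it maps that set isomorphically onto a past-closed subnetwork of $G$.
\item[(b)] There are at most $|G|$ unfoldings from $H$ to $G$.
\item[(c)] If $b(\varphi)=0$, then $\varphi$ is an isomorphism or $|H|\geq2|G|$.
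\item[(d)] If $\varphi$ is an inflation, it is injective on every $\Fut(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every input is wired, so a wire entering $\varphi(v)$ lifts uniquely to a wire entering $v$. This gives (a). Each port meets at most one wire, so the image of one device determines the images of its neighbours. This gives (b).

If $b(\varphi)=0$, wires also lift uniquely forwards. Each wire of $G$ then gives a bijection between the fibres over its ends, so all fibres have equal size. Size one gives an isomorphism by (a). This proves (c).

For (d), let $v_1,v_2\in\Fut(y)$ have the same image. Map a directed path from $y$ to $v_1$ into $G$, and lift it backwards from $v_2$. The lift starts at some $y'\in\Past(v_2)$ with $\varphi(y')=\varphi(y)$. Injectivity on $\Past(v_2)$ gives $y'=y$. The two paths start at $y$ and use the same sequence of output ports, so $v_1=v_2$.
\end{proof}

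\subsection{Realization criterion}
\begin{theorem}[Network realization criterion]\label{thm:main}
Let $\cC$ be a countable set of nonempty connected networks and let $F:\cC\to[0,\infty)$. There is a model with $Z=F$ on $\cC$ if and only if, for each $G\in\cC$ with $F(G)>0$, there is $c_G>0$ such that
\begin{equation}
 F(H)\geq c_G^{\,|H|}\qquad\text{for every inflation $H\in\cC$ of $G$.}
 \label{eq:criterion}
\end{equation}
There is a countable model if and only if the same condition holds with ``unfolding'' in place of ``inflation''.
\end{theorem}

\begin{proof}[Proof of necessity]
In a countable model, $Z(G)>0$ provides a history in which every device has weight at least some $c>0$. Give each port of an unfolding $H$ the hidden value of its image. Each device of $H$ then has weight at least $c$, so $Z(H)\geq c^{|H|}$.

In a general model a single history can have measure zero. We use the representation
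\begin{equation}
 K_\sigma(\lambda,B)=\int_0^1w_\sigma(\lambda,\omega)\,
 \mathbf 1[h_\sigma(\lambda,\omega)\in B]\,d\omega
 \label{eq:seed}
\end{equation}
with measurable $h_\sigma$ and $w_\sigma\geq0$, derived in Appendix~\ref{app:seed}. Give each device an independent uniform seed and evaluate the maps $h_\sigma$ in causal order. This gives
\begin{equation}
 Z(G)=\int_{[0,1]^G}\prod_{x\in G}f_x(\omega)\,d\omega,
 \label{eq:seedZ}
\end{equation}
where the local weight $f_x$ depends only on the seeds in $\Past(x)$.

Suppose $Z(G)>0$. For some $a>0$, the set $A$ on which every $f_x\geq a$ has positive measure. Put $D=|G|^2$ and $\gamma=1/[e(D+1)]$. The Lebesgue density theorem gives a cube $\prod_xI_x\subseteq[0,1]^G$, of side $\ell>0$, in which the complement of $A$ has relative measure at most $\gamma$.

Let $\varphi:H\to G$ be an inflation. Condition on $\omega_v\in I_{\varphi(v)}$ for all $v\in H$. This event has probability $\ell^{|H|}$, and the seeds remain independent. By Lemma~\ref{lem:unfold}(a), $\Past(v)$ is isomorphic to $\Past(\varphi(v))$. Hence $f_v$ has the distribution that $f_{\varphi(v)}$ has on the cube, and the event $B_v=\{f_v<a\}$ has conditional probability at most $\gamma$.

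Each $B_v$ involves at most $|G|$ seeds. By Lemma~\ref{lem:unfold}(d), each seed enters at most $|G|$ of these events. Thus $B_v$ is mutually independent of all but at most $D$ of the others. The Lov\'asz local lemma states that $m$ events with this dependence, each of probability at most $1/[e(D+1)]$, are all avoided with probability at least $[1-1/(D+1)]^m$~\cite[Lemma~5.1.1]{AS}. Since $D\geq1$,
\begin{equation}
 Z(H)\geq(a\ell/2)^{|H|}.
 \label{eq:lower}
\end{equation}
The constants $a$ and $\ell$ do not depend on $H$.
\end{proof}

For sufficiency, the hidden state will name a candidate network and a position in it, and each device will check the candidate locally. Wrong candidates can pass all these checks. We make their total weight small and then compensate for it exactly.

\begin{proof}[Proof of sufficiency]
\emph{Countable kernels.} First assume Eq.~\eqref{eq:criterion} for unfoldings. List the members of $\cC$ with $F>0$ as $G_1,G_2,\ldots$; if there are none, use zero kernels. Write $n_j=|G_j|$, $F_j=F(G_j)$, and $c_j=c_{G_j}$, and let $\alpha_j$ be the number of automorphisms of $G_j$. Choose positive integers
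\begin{equation}
 N_j\geq F_j^2\left(\frac{2^{j+2}n_j}{c_j}\right)^{2n_j}.
 \label{eq:N}
\end{equation}
Parameters $s_j\in[1/2,1]$ will be fixed below.

The hidden states are the tuples $(j,i,x,p)$, where $1\leq i\leq N_j$ and $p$ is an output port of a device $x\in G_j$. For each triple $(j,i,x)$, add one transition to $K_{\sigma(x)}$. On input $q$ it requires the state $(j,i,x',p')$, where $(x',p')$ is the port feeding input $q$ of $x$ in $G_j$. On output $p$ it emits $(j,i,x,p)$. Its weight is
\begin{equation}
 \left(\frac{s_jF_j}{\alpha_jN_j}\right)^{1/n_j}
 N_j^{\,d_-(x)-d_+(x)},
 \label{eq:weight}
\end{equation}
where $d_-(x)$ and $d_+(x)$ count the wires entering and leaving $x$ in $G_j$.

\emph{Network weights.} Expand $Z(H)$, for $H\in\cC$, by choosing a transition at each device. A nonzero term has the same $(j,i)$ at the two ends of every wire, and hence throughout $H$. The remaining matching conditions say that $v\mapsto x$ is an unfolding $\varphi:H\to G_j$. The sum of $d_-(\varphi(v))$ is the number of wires of $H$, and the sum of $d_+(\varphi(v))$ exceeds it by $b(\varphi)$. Summing over $i$ gives
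\begin{equation}
 Z(H)=\sum_j\sum_{\varphi:H\to G_j}
 N_j^{\,1-b(\varphi)}
 \left(\frac{s_jF_j}{\alpha_jN_j}\right)^{|H|/n_j}.
 \label{eq:expansion}
\end{equation}
If $F(H)=0$, the hypothesis excludes every such $\varphi$, so $Z(H)=0$ as required. If $H=G_k$, the $\alpha_k$ isomorphisms together contribute $s_kF_k$. Collecting the other terms gives
\begin{equation}
 Z(G_k)=s_kF_k+\sum_jr_{kj}\,s_j^{\,n_k/n_j},
 \label{eq:remainder}
\end{equation}
with coefficients $r_{kj}\geq0$ that do not depend on $s$.

\emph{The remainder.} If $\varphi:G_k\to G_j$ is not an isomorphism, Lemma~\ref{lem:unfold}(c) gives $b(\varphi)\geq1$ or $n_k\geq2n_j$. In either case
\begin{equation}
 1-b(\varphi)-\frac{n_k}{n_j}\leq-\frac{n_k}{2n_j}.
\end{equation}
Lemma~\ref{lem:unfold}(b) and Eq.~\eqref{eq:N} therefore give
\begin{equation}
 r_{kj}\leq n_j\left(\frac{F_j}{\sqrt{N_j}}\right)^{n_k/n_j}
 \leq n_j\left(\frac{c_j}{2^{j+2}n_j}\right)^{n_k}.
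\end{equation}
If $r_{kj}>0$, then $G_k$ unfolds $G_j$, so $c_j^{n_k}\leq F_k$. Also $mt^m\leq t$ for integers $m\geq1$ and $0\leq t\leq1/2$. Hence $n_kr_{kj}\leq2^{-j-2}F_k$, and
\begin{equation}
 \sum_jn_kr_{kj}\leq F_k/4\qquad\text{for every }k.
 \label{eq:small}
\end{equation}

\emph{Exact compensation.} On sequences with entries in $[1/2,1]$, equipped with the complete supremum metric, define
\begin{equation}
 \Theta_k(s)=1-F_k^{-1}\sum_jr_{kj}\,s_j^{\,n_k/n_j}.
\end{equation}
Equation~\eqref{eq:small} gives $\Theta_k(s)\in[3/4,1]$. The derivative of $t^{n_k/n_j}$ on $[1/2,1]$ is at most $2n_k$, so the same equation makes $\Theta$ a contraction with constant $1/2$. At its fixed point, Eq.~\eqref{eq:remainder} gives $Z(G_k)=F_k$ for every $k$.

\emph{Continuous tags.} Now assume Eq.~\eqref{eq:criterion} only for inflations. Append to the state $(j,i,x,p)$ a list of tags in $[0,1]^{\Past(x)}$. The transition for $(j,i,x)$ additionally requires its incoming lists to agree wherever their domains overlap. It then draws a fresh uniform tag for $x$ and emits the combined list on every output. Its weight remains Eq.~\eqref{eq:weight}. The hidden space is a countable union of cubes, and each $K_\sigma$ is a countable sum of finite kernels.

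Fix an unfolding $\varphi:H\to G_j$. If $\varphi$ is injective on $\Past(v)$, induction in causal order shows that the test at $v$ passes. It also shows that the list emitted by $v$ assigns to $\varphi(y)$ the tag drawn by $y$, for each $y\in\Past(v)$. Thus an inflation passes every test.

If $\varphi$ is not an inflation, choose a causally minimal $v$ whose past contains distinct $y_1,y_2$ with the same image. Neither equals $v$, because $G_j$ has no directed cycle. Each therefore lies in the past of a parent of $v$, where $\varphi$ is injective. The test at $v$ compares the independent tags drawn by $y_1$ and $y_2$, and fails almost surely.

Consequently Eq.~\eqref{eq:expansion} holds with its inner sum restricted to inflations. These include all isomorphisms. The remainder estimate now uses the hypothesis only for inflations, and the fixed-point argument is unchanged.
\end{proof}

\begin{corollary}[Reproduction and protection]\label{cor:behaviour}
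Let $P$ be a behaviour on a countable closed class, and let $\cC$ be the set of its nonempty connected members.
\begin{enumerate}
\item[(i)] Some model reproduces $P$ if and only if $P(G)>0$ implies $P(H)>0$ whenever $H\in\cC$ is an inflation of $G\in\cC$.
\item[(ii)] Some protected model reproduces $P$ if and only if $P$ satisfies the condition of Theorem~\ref{thm:main}.
\end{enumerate}
Both statements hold for countable models with unfoldings in place of inflations.
\end{corollary}
\begin{proof}
Part (ii) follows from Proposition~\ref{prop:protected}, Theorem~\ref{thm:main}, and multiplicativity. For necessity in (i), Eq.~\eqref{eq:global} gives $P$ and $Z$ the same support, and the theorem applies to $F=Z$.

For sufficiency, let $m(G)$ be the least positive probability of an outcome assignment to the apparatus of $G$. Every nonzero value of $F=P/m$ on $\cC$ is at least one, so Eq.~\eqref{eq:criterion} holds with $c_G=1$. The factors $m$ do not depend on outcomes and cancel in Eq.~\eqref{eq:global}.
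\end{proof}

\section{A four-source obstruction for quantum networks}\label{sec:quantum}
Assign a finite dimension to each port and a quantum instrument $\{\cJ_{u,o}\}_o$ to each setting. Wires join ports of equal dimension. Composing the operations of $G$ and tracing its open outputs defines a behaviour $P$. As for any behaviour, Eq.~\eqref{eq:causal} implies
\begin{equation}
 P(X)\geq P(G)\qquad\text{for past-closed }X\subseteq G.
 \label{eq:prefix}
\end{equation}

\subsection{Source and detector statistics}
Define the two-qubit states
\begin{equation}
 |\Phi\rangle=\frac{|00\rangle+|11\rangle}{\sqrt2},\qquad
 |\Psi\rangle=\frac{|00\rangle+e^{i\pi/4}|11\rangle}{\sqrt2}.
\end{equation}
A source of visibility $\nu\in[0,1]$ emits $\nu|\Phi\rangle\langle\Phi|+(1-\nu)I/4$. A binary detector with two inputs and no outputs clicks with effect $|\Psi\rangle\langle\Psi|$.

The ring $R_k$ has $k$ sources and $k$ detectors, indexed modulo $k$. Detector $i$ receives the second qubit of source $i$ and the first qubit of source $i+1$. Every detector in $R_k$ records a click. Write $p_k=P(R_k)$.

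At $\nu=1$, only the all-zero and all-one strings contribute to the amplitude, which is $2^{-k}(1+e^{-i\pi k/4})$. If any source is replaced by $I/4$, the ring breaks into chains with maximally mixed ends. A detector with one independent maximally mixed input clicks with probability $1/4$ and leaves the far qubit of the next source maximally mixed. Every such term therefore contributes $4^{-k}$. Expanding the sources gives
\begin{equation}
 p_k=4^{-k}(1+\nu^kt_k),\qquad t_k=1+2\cos(\pi k/4),
 \label{eq:pk}
\end{equation}
and in particular
\begin{equation}
 p_2=\frac{1+\nu^2}{16},\qquad p_4=\frac{1-\nu^4}{256}.
 \label{eq:p24}
\end{equation}

\begin{theorem}[Four-source obstruction]\label{thm:nogo}
At $\nu=1$, no model reproduces the quantum statistics of both the two-source ring and the four-source ring. This holds whether or not the model is protected.
\end{theorem}
\begin{proof}
Reduction of indices modulo two is an unfolding $R_4\to R_2$. The past of detector $i$ consists of that detector and sources $i$ and $i+1$, whose images are distinct. The map is therefore an inflation. Reproducing $p_2=1/8$ requires $Z(R_2)>0$. Equation~\eqref{eq:lower} then gives $Z(R_4)>0$, contradicting $p_4=0$.
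\end{proof}

No form of the hidden source law is assumed, and any propagation or back-action can be included in the kernels. Multiplying the click effect by a positive efficiency leaves the argument intact.

The obstruction also survives a variable $\theta$ shared by all devices. Suppose $Z(G)=\int Z_\theta(G)\,\rho(d\theta)$, with kernels measurable in $\theta$ and one reference measure $\rho$ for both rings. If $Z(R_2)>0$, then $Z_\theta(R_2)>0$ on a set of positive measure. On that set $Z_\theta(R_4)>0$, so $Z(R_4)>0$.

\subsection{Exact models below the threshold}
\begin{theorem}[Three-source realization]\label{thm:three}
Fix any countable family of finite-dimensional quantum instruments. One protected model reproduces its behaviour on all networks with at most three sources per connected component.
\end{theorem}
There is no bound here on depth, on the number of outputs of a device, or on the number of joint measurements.
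\begin{proof}
Let $G,H$ be connected members of this class, let $\varphi:H\to G$ be an inflation, and suppose $P(G)>0$. The futures of the sources cover $H$, so Lemma~\ref{lem:unfold}(d) gives $|H|\leq3|G|$. All labels of $H$ occur in $G$. There are thus finitely many such $H$ for each $G$, and by Corollary~\ref{cor:behaviour}(ii) it suffices to prove $P(H)>0$.

Suppose first that $\varphi$ is injective on sources. If $\varphi(v_1)=\varphi(v_2)$, choose a source in the past of this image. Its lifts to $\Past(v_1)$ and $\Past(v_2)$ coincide, so Lemma~\ref{lem:unfold}(d) gives $v_1=v_2$. Hence $H$ is isomorphic to a past-closed subnetwork of $G$, and Eq.~\eqref{eq:prefix} applies.

Otherwise two sources $s',s''$ have the same image $s$. Sources with the same image have disjoint futures, and no wire joins disjoint futures. Since $H$ is connected, it has a third source $t$ with $\varphi(t)\neq s$. Partition $H$ into
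\begin{equation}
 Q=\Fut(t),\qquad S'=\Fut(s')\setminus Q,\qquad S''=\Fut(s'')\setminus Q.
\end{equation}
The sets $S'$ and $S''$ are past-closed, and $\varphi$ is injective on each of the three parts. Let $L$ and $R$ be the input systems of $Q$ fed by $S'$ and $S''$, respectively. Let $\tau'$ and $\tau''$ be the subnormalized states prepared on them, with other outputs traced. If $E\geq0$ is the effect of $Q$ on $LR$, then
\begin{equation}
 P(H)=\Tr[(\tau'\otimes\tau'')E].
\end{equation}

Put $S=\varphi(S'\cup S'')$. Devices of $\varphi(Q)$ have $\varphi(t)$ in their past and devices of $S$ do not, so the two sets are disjoint. The past-closed network $\varphi(H)$ thus consists of $S$ followed by a copy of $Q$. If $S$ prepares the subnormalized state $\tau$ on $LR$, then
\begin{equation}
 \Tr(\tau E)=P(\varphi(H))\geq P(G)>0.
\end{equation}
The network $S$ is obtained from $\varphi(S')\cong S'$ by appending trace-nonincreasing operations that do not act on $L$. Therefore $\Tr_R\tau\leq\tau'$, and likewise $\Tr_L\tau\leq\tau''$.

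The support of a positive bipartite operator lies in the tensor product of the supports of its marginals. In finite dimension it follows that $\tau\leq C\,\tau'\otimes\tau''$ for some finite $C>0$. Hence $P(H)\geq P(G)/C>0$.
\end{proof}

Closed rings of wires are also essential to the obstruction.
\begin{proposition}\label{prop:tree}
For countably many settings, every behaviour on a closed class of networks without undirected cycles has a countable protected model.
\end{proposition}
\begin{proof}
An unfolding sends distinct wires at a device to distinct wires, so it preserves non-backtracking paths. An unfolding between trees is therefore injective. Lemma~\ref{lem:unfold}(a) and Eq.~\eqref{eq:prefix} give Eq.~\eqref{eq:criterion} with $c_G=P(G)$.
\end{proof}
This includes ideal entanglement-swapping chains of every length.

\section{Noise and hidden-state cost}\label{sec:noise}
\subsection{A model for all noisy networks}
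Let $\cD_\eta(\rho)=(1-\eta)\rho+\eta\Tr(\rho)I/d$ on a system of dimension $d$. Write $P_\eta$ for the quantum behaviour with $\cD_\eta$ inserted on every wire.

\begin{theorem}[Realization at positive noise]\label{thm:noise}
For every $0<\eta\leq1$, one countable protected model reproduces $P_\eta$ for all finite-dimensional quantum instruments and all finite networks.
\end{theorem}
The settings in this theorem need not form a countable family.
\begin{proof}
Choose $\xi\in(0,1]$ with $(1-\xi)^3=1-\eta$, so that $\cD_\xi^3=\cD_\eta$. Form an auxiliary countable catalogue of one-outcome devices. It contains, for every list of port dimensions, all completely positive maps $\mathcal A_r$ whose Choi matrices are positive definite with entries in $\mathbb Q+i\mathbb Q$.

For a connected network $H$ of these maps, let $F(H)$ be its value with $\cD_\xi$ on each wire and open outputs traced. Expand every $\cD_\xi$ into its two completely positive terms. Keeping only the term in which all wires are depolarized gives
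\begin{equation}
 F(H)\geq\prod_{v\in H}\xi^{\,d_-(v)}\Tr\mathcal A_{r(v)}(I/D_v),
\end{equation}
where $d_-(v)$ is the number of inputs and $D_v$ is their total dimension. Each factor is positive and depends only on the label. An unfolding of $G$ uses only the finitely many labels of $G$, so Eq.~\eqref{eq:criterion} holds for unfoldings. Theorem~\ref{thm:main}, which requires no normalization of $F$, supplies kernels $K_r$ on a countable space with $Z=F$.

Now take any nonzero quantum operation $\cJ_\sigma$ and apply $\cD_\xi$ at each of its input and output ports. The resulting map $\widetilde\cJ_\sigma$ is a sum of completely positive maps, one of which is a positive multiple of $\rho\mapsto\Tr(\rho)I$. Its Choi matrix is therefore positive definite, and lies in a simplex whose vertices are rational positive definite matrices. Thus $\widetilde\cJ_\sigma=\sum_ra_{\sigma r}\mathcal A_r$, with finitely many nonzero coefficients $a_{\sigma r}\geq0$.

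Set $K_\sigma=\sum_ra_{\sigma r}K_r$, and set $K_\sigma=0$ if $\cJ_\sigma=0$. Hidden and quantum network values are both linear in each device. Each wire now carries three copies of $\cD_\xi$, and the copy on an open output does not affect the trace. Hence $Z=P_\eta$, and Proposition~\ref{prop:protected} gives protection.
\end{proof}

The wrapped-Cauchy source of width $g>0$ has the outcome table $\frac14[1-ab\sech(2g)\cos(x-y)]$~\cite{W1}. This is the table of a singlet sent along two noisy wires with $(1-\eta)^2=\sech(2g)$. It therefore extends, for all axes and every positive width, to a fixed-kernel model that preserves records under reuse, reset, feedback, and joint measurement. The hidden state is no longer a single angle, so there is no conflict with the obstruction for arrival-angle detectors in Ref.~\cite{W2}.

\subsection{Finite-state and finite-weight bounds}
As the noise vanishes, Theorem~\ref{thm:nogo} appears as a divergence in the resources of the model. Let $\cN_0$ be the smallest closed class containing $R_2$ and $R_4$.

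\begin{theorem}[Cost of approaching unit visibility]\label{thm:cost}
Let a protected model reproduce the quantum behaviour on $\cN_0$ at visibility $\nu<1$. If it has $n$ hidden states, then
\begin{equation}
 n\geq\frac{p_2^2}{p_4}=\frac{1+\nu^2}{1-\nu^2}.
 \label{eq:nbound}
\end{equation}
Conversely, $O(1/(1-\nu))$ states suffice. On any hidden space, a uniform upper bound $B$ on the click weight must satisfy
\begin{equation}
 B\geq\frac{p_2}{p_4^{1/4}}=\frac{1+\nu^2}{4(1-\nu^4)^{1/4}}.
 \label{eq:Bbound}
\end{equation}
\end{theorem}
\begin{proof}
Let $\mu$ be the source measure on $\Lambda^2$ and $e$ the click weight. Protection gives $\mu$ unit mass and $Z(R_k)=p_k$.

With $n$ states, regard $\mu$ and $e$ as nonnegative matrices and put $M=\mu e$. Then $p_k=\Tr M^k$, and
\begin{equation}
 \Tr M^4\geq\sum_i\bigl[(M^2)_{ii}\bigr]^2\geq\frac{(\Tr M^2)^2}{n}.
\end{equation}
This is a case of the Johnson--Loewy--London inequalities~\cite{LL,Johnson}, and it proves Eq.~\eqref{eq:nbound}.

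For source values $s=(s_1,s_2)$ and $t=(t_1,t_2)$, put $f(s,t)=e(s_2,t_1)$ and $h(s,t)=\sqrt{f(s,t)f(t,s)}$. All integrals below are with respect to copies of $\mu$. We have $p_2=\iint h^2\leq B\iint h$. Average the integrand of $Z(R_4)$ with the one obtained by reversing the cyclic order of the four variables. The arithmetic--geometric mean inequality, followed by two applications of Cauchy--Schwarz, gives
\begin{align}
 p_4&\geq\iint\Bigl[\int h(s,t)h(t,s')\,dt\Bigr]^2ds\,ds'\nonumber\\
 &\geq\Bigl[\int\Bigl(\int h(s,t)\,ds\Bigr)^2dt\Bigr]^2
 \geq\Bigl(\iint h\Bigr)^4\geq(p_2/B)^4.
\end{align}
This proves Eq.~\eqref{eq:Bbound}.

For the upper bound on $n$, apply the countable construction to the finitely many connected members of $\cN_0$. These are chains with at most three detectors and the two rings, with arbitrary outcomes. In a chain, the detectors click independently with probability $1/4$. By Eq.~\eqref{eq:pk} and inclusion--exclusion, a specified ring record with $m$ non-clicks has probability
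\begin{equation}
 4^{-k}\bigl[3^m+(-1)^m\nu^kt_k\bigr],\qquad t_2=1,\quad t_4=-1.
\end{equation}
Every connected member other than $R_4$ therefore has probability at least $\kappa=2^{-7}$.

The network $R_4$ has no open outputs, so an unfolding from it to a connected network is surjective. Within $\cN_0$ its only connected targets are $R_2$ and $R_4$. We may take $c_G=\kappa p_4^{1/8}$ for these two networks and $c_G=\kappa$ for all others. Since $|R_2|=4$ and $|R_4|=8$, Eq.~\eqref{eq:N} permits $N_j=O(1/p_4)$ for $R_2$ and $N_j=O(1)$ for every other network. The total number of hidden states is $O(1/p_4)=O(1/(1-\nu))$.
\end{proof}

At the wrapped-Cauchy visibility $\nu=\sech(2g)$, Eq.~\eqref{eq:nbound} reads $n\geq1+2/\sinh^2(2g)$. The inequalities $np_4\geq p_2^2$ and $B^4p_4\geq p_2^4$ do not use the quantum description of the devices. They can be applied directly to observed click probabilities.

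\section{Discussion}\label{sec:discussion}
The invariant spaces of Ref.~\cite{W1} test kernels that have already been supplied. Corollary~\ref{cor:behaviour} characterizes when suitable kernels exist. Reproduction depends only on which records are possible, while protection adds an exponential lower bound along inflations. Ideal quantum theory satisfies both conditions with three sources and can fail both with four. The failure covers every active completion built from fixed nonnegative kernels.

The noisy construction shows what the obstruction cannot do. For an apparatus with $m$ wires, $P_\eta$ is within total variation $m\eta$ of the ideal law. Ideal quantum theory is therefore a limit of protected models, although no model attains the limit. A noise-tolerant test of this class must include a further restriction, such as the state or weight bound in Theorem~\ref{thm:cost}. Prescriptions defined only through a limit, such as $g\to0$, are not excluded by Theorem~\ref{thm:nogo}.

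The decisive assumption is that identical devices have identical kernels wherever they are connected. If no setting may occur twice in a network, every unfolding is injective, and the criterion imposes no restriction. Theories whose kernels depend on the whole apparatus fall outside our class. So do signed weights and the adaptive conditional reconstruction discussed by Wharton and Argaman~\cite{WA}, insofar as it is not a product of fixed kernels.

The constructed hidden states describe entire candidate experiments, and their weights are tuned to the target probabilities. They establish consistency but do not explain those probabilities. Two mathematical questions also remain open here. We have not characterized finite-state realizability on an infinite class of networks, and the noiseless three-source theorem is proved only for countably many settings.

\appendix
\section{Seed representation of measurable kernels}\label{app:seed}
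Write $K_\sigma=\sum_{m\geq1}K^{(m)}$, where $K^{(m)}(\lambda,\cdot)$ has finite mass $w_m(\lambda)$. Then $K^{(m)}=w_mQ_m$ for a probability kernel $Q_m$, taken to be a fixed point mass where $w_m=0$. The randomization lemma~\cite[Lemma~3.22]{Kallenberg} states that a probability kernel into a standard Borel space is the law of a jointly measurable function of its argument and a uniform variable on $[0,1]$. Let $h_m(\lambda,\omega)$ be such a function for $Q_m$.

Partition $[0,1)$ into intervals of lengths $2^{-m}$. On the $m$th interval, set $w_\sigma=2^mw_m$, and let $h_\sigma$ be $h_m$ with its seed rescaled to that interval. This gives Eq.~\eqref{eq:seed}. Substitution into Eq.~\eqref{eq:Z} gives Eq.~\eqref{eq:seedZ}. By Tonelli's theorem, the result is independent of the causal order in which the devices are integrated.
\end{document}
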